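\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\arrow}{\longrightarrow}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center}
{\LARGE\bf Holomorphic Lagrangian subvarieties, recurrent
Hamiltonian flows and special K\"ahler geometry\\[4mm]}
Claude. Autonomous unpublished manuscript
\end{center}

{\small\hspace{0.06\linewidth}
\begin{minipage}[t]{0.85\linewidth}
{\bf Abstract.}
Let $\pi:M\arrow B$ be a proper Lagrangian fibration on a holomorphic
symplectic K\"ahler manifold, and $Z\subset M$ an irreducible Lagrangian
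subvariety meeting a smooth fiber. By a theorem of Kamenova and
Verbitsky, the smooth part of $\pi(Z)$ outside the discriminant is a
{\bf special K\"ahler submanifold}, and the regular fibers of $Z$ are
unions of translates of a subtorus. We give an elementary proof using the
Hamiltonian flow of a function vanishing on $\pi(Z)$. This flow preserves
$Z$, is recurrent, and shears tangent vectors by the Hessian of the
function, which forces the Hessian to vanish along $\pi(Z)$. The argument
allows $Z$ to be singular and applies to critical fibers as well.
\end{minipage}}

\section{Introduction}

The theorem discussed in this note has its origin in the work of
A.~Kapustin and E.~Witten \cite{KW}, who interpreted the geometric
Langlands correspondence as mirror symmetry between two Hitchin systems.
This symmetry dualizes the fibers of a Lagrangian fibration, and it should
take holomorphic Lagrangian subvarieties (BAA branes) to hyperholomorphic
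objects (BBB branes). One therefore wants to know how a Lagrangian
subvariety meets the fibers, and what its image in the base can be.

In a talk given in 2018, N.~Hitchin described the answer for Lagrangian
submanifolds invariant under a $\C^*$-action (see
\cite[Theorem 3.1]{KV}). L.~Kamenova and M.~Verbitsky then removed the
$\C^*$-action (\cite[Theorem 3.2]{KV}). Their proof goes from the fibers
to the base. They compute the tangent spaces to a regular fiber of the
subvariety, deduce that this fiber consists of subtori, and note that
nearby subtori define the same sublattice in homology. It follows that
the image is flat. For real Lagrangian submanifolds which are fiber
bundles over their image, J.~D.~Evans (\cite[Theorem 5.1]{E}) follows the
same route, concluding with the observation that a continuous family of
rational subspaces is constant. J.~Horn and J.~Schwab
(\cite[Theorem 2.4]{HS}) adapted his approach to complex integrable
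systems.

These proofs are already short, but the passage through the fibers can be
omitted. We obtain the flatness of the image directly, by taking one limit
of tangent vectors at one smooth point of the subvariety. We need no
annihilator lemma, no sublattices or rational subspaces, and no fiber
bundle structure on the subvariety. The description of the fibers then
follows from a dimension count, and it holds over critical values too.
We prove the theorem of \cite{KV} in the following slightly stronger form.

\begin{theorem}[Theorem \ref{main}]
Let $\pi:M\arrow B$ be a proper Lagrangian fibration on a holomorphic
symplectic K\"ahler manifold, $D$ its discriminant locus, and $Z\subset M$
an irreducible Lagrangian subvariety with $\pi(Z)\not\subset D$. Then the
smooth part $Y$ of $\pi(Z)\setminus D$ is a special K\"ahler submanifold
of $B\setminus D$. For every $x\in Y$, the set $Z\cap\pi^{-1}(x)$ is a
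union of translates of one complex subtorus of dimension
$\operatorname{codim}Y$. This union is finite when $x$ is a regular value
of $\pi:Z\arrow\pi(Z)$.
\end{theorem}

Several ingredients are borrowed. Lemma \ref{invariance} is the classical
principle behind Hamilton--Jacobi theory. Hamiltonian fields of functions
on the base are a standard tool for holomorphic Lagrangian fibrations
(\cite{HO}, \cite{HS}), and the dimension count in Step~2 is standard as
well; compare \cite[Lemma 2.8]{G}. The triangular form of the linearized
flow is familiar in integrable dynamics, where N.~T.~Zung \cite{Zu} used
it to study invariant tensors. The part which I have not found elsewhere
is the recurrence argument for flatness in Step~1.

\section{Special K\"ahler manifolds and Lagrangian fibrations}

\subsection{Special K\"ahler submanifolds}

\begin{definition}
A {\bf special K\"ahler structure} on a K\"ahler manifold with complex
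structure $I$ and K\"ahler form $\omega$ is a flat torsion-free connection
$\nabla$ such that $\nabla\omega=0$ and $(\nabla_uI)v=(\nabla_vI)u$.
A complex submanifold $Y$ is a {\bf special K\"ahler submanifold} if
$\nabla_uv$ is tangent to $Y$ for all vector fields $u,v$ on $Y$.
\end{definition}

In this case $I$, $\omega$ and $\nabla$ restrict to $Y$ together with the
identities relating them, so $Y$ is itself special K\"ahler.

\subsection{The Gauss--Manin connection in angle coordinates}
\label{angles}

Let $(M,\Omega)$ be a holomorphic symplectic K\"ahler manifold. A closed
analytic subvariety is {\bf Lagrangian} if its tangent spaces at smooth
points are Lagrangian. They are then also Lagrangian for the real
symplectic form $\sigma:=\operatorname{Re}\Omega$. Let $\pi:M\arrow B$ be
a {\bf proper Lagrangian fibration}, that is, a proper holomorphic
surjection whose smooth fibers are connected and Lagrangian. Its critical
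values (and the singular points of $B$, if any) form the
{\bf discriminant locus} $D$. By Liouville's theorem, the fiber
$F_x:=\pi^{-1}(x)$ over any $x\in B_0:=B\setminus D$ is a complex torus.
Below, all tangent spaces are real, and $m:=\dim_\R B$.

A vector $u\in T_xB_0$ gives a 1-form
$\alpha_u:=\sigma(\tilde u,\cdot)|_{F_x}$, where $\tilde u$ is any lift of
$u$. It is the real part of a holomorphic form, hence translation
invariant. Since $\sigma$ is non-degenerate, $u\mapsto[\alpha_u]$ is an
isomorphism $T_xB_0\cong H^1(F_x,\R)$.

\begin{definition}
The {\bf Gauss--Manin connection} $\nabla$ on $TB_0$ is the connection
for which the local vector fields $u$ with $[\alpha_u]\in H^1(F_x,\Z)$ for
all $x$ are parallel.
\end{definition}

The K\"ahler class of $M$ determines a K\"ahler form on $B_0$ for which
$\nabla$ is a special K\"ahler structure (\cite[Theorem 3.4]{F},
\cite[Theorem 3]{H}). We need this fact only to state the main theorem.

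Over a small ball $U\subset B_0$, choose a section of $\pi$ and a parallel
frame $e_1,\dots,e_m$ giving a basis of $H^1(F_x,\Z)$. Integrating the
forms $\alpha_{e_i}$ along the fibers, starting from the section, we get
the usual {\bf angle coordinates} $\pi^{-1}(U)=U\times\R^m/\Z^m$. We use
the frame to write covectors on $U$ as elements of $\R^m$. Then $\nabla$
acts on 1-forms as the ordinary derivative, and the definition of
$\alpha_u$ reads
\begin{equation}\label{pairing}
\sigma\big((u,w),(0,\eta)\big)=\langle\eta,u\rangle,
\qquad u\in T_xU,\quad w,\eta\in\R^m.
\end{equation}
Thus, for a smooth function $f:U\arrow\R$, the Hamiltonian vector field of
$f\circ\pi$ is $(0,df)$. Its flow $\phi_t$ satisfies
\begin{equation}\label{flow}
\phi_t(x,q)=(x,\;q+t\,df_x),\qquad
d\phi_t(u,w)=(u,\;w+t\,\nabla_u df).
\end{equation}

\section{Hamiltonian flows and holomorphic Lagrangian subvarieties}

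Let $Z\subset M$ be an irreducible subvariety with $\pi(Z)\not\subset D$.
Its image is a subvariety because $\pi$ is proper. Denote by $Y$ the
smooth part of $\pi(Z)\setminus D$, and put $Z_x:=Z\cap F_x$. A smooth
point $z$ of $Z$ is called {\bf regular} if $\pi(z)\in Y$ and
$d\pi(T_zZ)=T_{\pi(z)}Y$. By generic smoothness, regular points are dense
in $Z$, so their images are dense in $Y$. A point $x\in Y$ is a
{\bf regular value} if all points of $Z_x$ are regular.

\begin{theorem}\label{main}
Let $\pi:M\arrow B$ be a proper Lagrangian fibration on a holomorphic
symplectic K\"ahler manifold, and $Z\subset M$ an irreducible Lagrangian
subvariety with $\pi(Z)\not\subset D$. Put
$k:=\operatorname{codim}_\C Y$. Then:
\begin{itemize}
\item[(i)] $Y$ is a special K\"ahler submanifold of $B_0$.
\item[(ii)] For every $x\in Y$, the fiber $Z_x$ is a union of translates
of one $k$-dimensional complex subtorus of $F_x$. If $x$ is a regular
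value, the union is finite.
\end{itemize}
\end{theorem}

Both assertions are local on $Y$. We fix a ball $U$ as in Subsection
\ref{angles}, chosen so that $\pi(Z)\cap U$ is a connected submanifold,
and from now on write $Y$ and $Z$ for their parts over $U$. Let $f$ be any
smooth real function on $U$ vanishing on $Y$, and $\phi_t$ the flow
\eqref{flow}.

\begin{lemma}\label{invariance}
The flow $\phi_t$ preserves $Z$.
\end{lemma}

\noindent{\bf Proof:}
The function $f\circ\pi$ vanishes on $Z$. At each smooth point $z\in Z$
its Hamiltonian field is therefore $\sigma$-orthogonal to the Lagrangian
space $T_zZ$, and so lies in $T_zZ$. Hence $\phi_t(z)\in Z$ for small $t$.
The same then holds for all $t$, because the trajectory is a straight line
in a complex torus $F_x$, and $Z_x$ is a closed analytic subset of $F_x$.
Since smooth points are dense in $Z$, the lemma follows. $\blacksquare$

\bigskip

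\noindent{\bf Proof of Theorem \ref{main}. Step 1: the base.}
Let $z$ be a regular point, $x=\pi(z)$, and let $u,v$ be vector fields on
$Y$. Lift their values at $x$ to vectors $(u,w),(v,w')\in T_zZ$. By the
pigeonhole principle, there are times $t_j\to\infty$ with $t_j\,df_x\to0$
in $\R^m/\Z^m$, that is, $\phi_{t_j}(z)\to z$. By Lemma \ref{invariance}
and \eqref{flow}, for large $j$ the vector
\[
\frac1{t_j}\,d\phi_{t_j}(u,w)=\frac1{t_j}(u,w)+(0,\nabla_udf)
\]
is tangent to $Z$ at the smooth point $\phi_{t_j}(z)$. In the limit,
$(0,\nabla_udf)\in T_zZ$. Since $\sigma$ vanishes on $T_zZ$, formula
\eqref{pairing} gives
\[
0=\sigma\big((v,w'),(0,\nabla_udf)\big)
=\langle\nabla_udf,v\rangle=-\langle df,\nabla_uv\rangle
\]
at $x$; the last equality is the derivative of the identity
$\langle df,v\rangle=0$ on $Y$. Such points $x$ are dense, so
$\langle df,\nabla_uv\rangle=0$ on all of $Y$. As $f$ is an arbitrary
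function vanishing on $Y$, the field $\nabla_uv$ is tangent to $Y$.
This proves (i).

\bigskip

\noindent{\bf Step 2: the fibers.}
By Step 1, all conormal spaces of $Y$ are equal to one subspace
$N\subset\R^m$ of dimension $2k$. At any $x\in Y$ the covectors $df_x$
fill $N$. By Lemma \ref{invariance}, the closed set $Z$ is invariant under
translations by $N$, hence under the torus $A\subset\R^m/\Z^m$ which is
the closure of the image of $N$. Near a regular point $z$, the fiber of
$Z$ is a manifold of real dimension $m-\dim_\R Y=2k$. This fiber contains
$z+A$, so $\dim_\R A\leq 2k$, and the Lie algebra of $A$ is exactly $N$.

Thus each $Z_x$ is a union of translates of the $2k$-dimensional real
torus $A$. These are complex submanifolds of $F_x$, because
$N=\bigcap_{u\in T_xY}\ker\alpha_u$ and $\alpha_u\circ I=\alpha_{Iu}$. If
$x$ is a regular value, they are open in the compact manifold $Z_x$, hence
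finite in number. $\blacksquare$

\begin{remark}
Regular values appear only in the last sentence of the proof. This is
convenient when $Z$ is singular: a priori its singular locus could
dominate $\pi(Z)$, and then there would be no regular fiber to start from.
It also shows that the conclusions of \cite[Theorem 3.2]{KV} hold however
one defines regular values for a singular $Z$.
\end{remark}

\section{Examples}

Recurrence is essential in Step 1. Consider the non-proper Lagrangian
fibration $T^*\C^2\arrow\C^2$ with the trivial connection on the base, and
let $Z$ be the conormal bundle of a parabola. The flows \eqref{flow} still
preserve $Z$. However, their non-constant trajectories escape to infinity,
and the image of $Z$ is not flat.

\medskip

To illustrate part (ii) at a critical value, we use an example of
R.~Thomas (\cite[Section 4]{KV}). Let $S$ be a compact complex torus, $V$
its space of holomorphic 1-forms, and $\pi:T^*S=V\times S\arrow V$ the
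projection. Here $\nabla$ is the trivial connection on $V$. Let $Z$ be the
conormal bundle of a connected closed complex submanifold $X\subset S$.
The variety $\pi(Z)$ is irreducible and contains $0$, so by part (i) it is
a linear subspace. Part (ii) therefore applies to the central fiber
$Z_0=X$, and shows that $X$ is a union of translates of a subtorus of
dimension $k=\operatorname{codim}\pi(Z)$. For abelian varieties, this is a
known property of subvarieties with degenerate Gauss map (\cite{W}).

In particular, if $X$ is a curve of genus at least two, then $k=0$ and
$\pi(Z)=V$. The subtorus is a point, and the central fiber consists of
infinitely many of its translates. Hence the finiteness in part (ii) can
fail at a critical value.

\end{document}
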